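\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Z{\mathbb{Z}}
\newcommand\C{\mathbb{C}}
\newcommand\eps{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Elliott-Halberstam and the least nonresidue]{A short proof that the Elliott-Halberstam conjecture implies Vinogradov's least nonresidue conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tao proved that, under the Elliott-Halberstam conjecture, the least quadratic nonresidue modulo a prime $p$ is $O(p^\eps)$ for every $\eps>0$. We give a short proof that uses neither sieves nor the integral equation for mean values of multiplicative functions. The main step is to count the primes of the form $jq+rm$ in two ways. The proof applies to every non-principal character modulo $q$, and shows that a single level of distribution $\vartheta$ already gives the bound $O(q^{2(1-\vartheta)/\vartheta+\eps})$.
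\end{abstract}

\maketitle

\section{Introduction}

Write $n(p)$ for the smallest positive integer that is not a square modulo the odd prime $p$. Burgess \cite{burgess}, improving on Vinogradov \cite{vin}, showed that $n(p)\ll p^{1/(4\sqrt e)+\eps}$. Vinogradov had predicted that any positive exponent would do.

\begin{conjecture}[Vinogradov]\label{vinconj}
The bound $n(p)\ll p^\eps$ holds for each fixed $\eps>0$.
\end{conjecture}

The traditional approach is through zeros of $L$-functions. The generalised Riemann hypothesis gives $n(p)\ll\log^2p$ (Ankeny \cite{ankeny}), and much weaker information on zeros suffices for Conjecture \ref{vinconj} (Rodosskii \cite{rod}, Granville and Soundararajan \cite{gs}). A recent preprint of OpenAI \cite{openai} obtains the conjecture unconditionally from a zero-free half-plane $\operatorname{Re}s>7/8$, by a long argument involving cubic theta series and large sieve inequalities for Hecke characters.\footnote{See \cite{openai2,liu} for variants and refinements, and \cite[\S6.2]{guo} for a report of an announced proof of the generalised Riemann hypothesis. We have not verified these works and use nothing from them.}

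Tao \cite{tao} found a different route, through the distribution of primes in progressions to large moduli. For $t\ge0$ and integers $r\ge1$ and $a$, put
$$
\psi(t;r,a):=\sum_{\substack{n\le t\\ n\equiv a\ (r)}}\Lambda(n),
\qquad
\Delta(t;r,a):=\psi(t;r,a)-1_{(a,r)=1}\frac{t}{\phi(r)}.
$$

\begin{conjecture}[Elliott-Halberstam \cite{eh}]\label{ehconj}
For all fixed $0<\vartheta<1$ and $A>1$,
\begin{equation}\label{eh}
\sum_{r<x^\vartheta}\ \max_{(a,r)=1}|\Delta(x;r,a)|\ll\frac{x}{\log^Ax}.
\end{equation}
\end{conjecture}

\begin{theorem}[{Tao \cite[Theorem 1.3]{tao}}]\label{tao-thm}
If Conjecture \ref{ehconj} is true, then so is Conjecture \ref{vinconj}.
\end{theorem}

The purpose of this note is to give a simpler proof of this theorem. The proof yields a little more. For a non-principal Dirichlet character $\chi$, let $n_\chi$ be the smallest positive integer at which $\chi$ does not take the value $1$.

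\begin{theorem}[One level of distribution]\label{main}
Fix $0<\vartheta<1$ and $\kappa>2(1-\vartheta)/\vartheta$. Suppose that \eqref{eh} holds for this $\vartheta$, with $A=3$. Then $n_\chi\le q^\kappa$ for all sufficiently large $q$ and all non-principal characters $\chi$ modulo $q$.
\end{theorem}

Theorem \ref{tao-thm} follows on taking $\chi$ to be the Legendre symbol and $\vartheta$ close to $1$. We also recover the version for general characters of prime conductor, which Tao proves in \cite[\S2]{tao} and applies to primitive roots in \cite[\S3]{tao}. His results under the separate Type II hypothesis are not considered here.

We keep Tao's overall plan. Suppose that $\chi(m)=1$ for all $m\le q^\kappa$. One shows that \eqref{eh} forces cancellation in
$$
\psi(x,\chi):=\sum_{n\le x}\chi(n)\Lambda(n),
$$
and that this cancellation is incompatible with multiplicativity. Both steps become shorter.

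For the first step, Tao expands $\chi$ as a divisor sum in $\sum_n\chi(n)\Lambda(n+q)$. Some of the divisors are too large for \eqref{eh}, and he controls these and the boundary ranges by upper bound sieves and the Brun-Titchmarsh inequality. In Section \ref{count-sec} we instead use all multiples $jq$ as shifts, and count primes in the array $(jq+rm)_{j\in\Z,\,m\le q^\kappa}$. Its rows are progressions modulo $r$, its columns are progressions modulo $q$, and $\chi$ has the constant value $\chi(r)$ on it. As $r$ varies, the arrays cover every integer exactly the same number of times, so nothing is left over to be sieved.

For the second step, Tao constructs limiting logarithmic densities for $\chi$ and $\chi\Lambda$, differentiates them almost everywhere, proves that the derivatives satisfy Wirsing's integral equation, and takes Laplace transforms. In Section \ref{entire-sec} we apply Montel's theorem directly to a partial sum of $L(s,\chi)$, and one use of the hyperbola method shows that the limit has no zeros. The ideas of passing to a limit, and of concluding with a zero-free entire function of exponential growth, are Tao's.

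\begin{remark}
Comparing the rows and columns of such an array is the matrix method of Maier \cite{maier}, which Friedlander and Granville \cite{fg} used to disprove the strongest form of the Elliott-Halberstam conjecture. Dilating and translating a short interval on which $\chi$ is biased is a device of \cite{burgess} and \cite{tao}. Summation over multiples of $q$ is also how exceptional zeros are linked to the Goldbach problem; see \cite{gold} and the references there.
\end{remark}

\subsection{Notation}

Implied constants in $O(\cdot)$ and $\ll$ may depend on quantities declared to be fixed, and on nothing else. The variable $j$ runs over all integers, and $d,k,m,n,r$ over positive integers. The functions $\Lambda,\mu,\phi,\tau$ are the von Mangoldt, M\"obius, Euler and divisor functions, and $|I|$ is the length of an interval $I$. We use the elementary estimates
\begin{equation}\label{elem}
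\sum_{d\le x}\frac{\Lambda(d)}d=\log x+O(1),\qquad
\sum_{r\le x}\frac1{\phi(r)}\ll\log x,\qquad
\sum_{r\le x}\frac{\tau(r)}{\phi(r)}\ll\log^2x
\end{equation}
for $x\ge2$. We also use two textbook facts \cite[Chapter 5]{ahlfors}. First, a sequence of entire functions that is uniformly bounded on each disc has a subsequence converging locally uniformly, together with its derivatives, to an entire function (Montel, Weierstrass). Second, an entire function $F$ with no zeros and with $|F(z)|\le e^{|z|}$ has the form $e^{az+b}$ (Hadamard).

\section{Character sums over primes from Elliott-Halberstam}\label{count-sec}

Put
$$
E(x,r):=\sup_{0\le t\le x}\ \max_{a\in\Z}|\Delta(t;r,a)|.
$$
The key to the proof is the following unconditional inequality.

\begin{proposition}[Double counting]\label{count}
Let $\chi$ be a non-principal character modulo $q$, and let $y$ be a positive integer such that $\chi(m)=1$ for all $m\le y$. Then for all $x\ge qy$,
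$$
\psi(x,\chi)\ll\sum_{r\le x/y}E(x,r)+q\log^2x,
$$
with an absolute implied constant.
\end{proposition}

\begin{proof}
Let $r\le x/y$ be coprime to $q$. Sum $\Lambda(jq+rm)$ over all $j\in\Z$ and $m\le y$ with $0<jq+rm\le x$. The two orders of summation give
\begin{equation}\label{matrix}
\sum_{m\le y}\psi(x;q,rm)=\sum_j\sum_{\substack{n\in I_j\\ n\equiv jq\ (r)}}\Lambda(n),
\qquad I_j:=(jq,jq+ry]\cap(0,x].
\end{equation}
The interval $I_j$ is empty unless $|j|<x/q$. Since $(jq,r)=(j,r)$, each inner sum on the right is $1_{(j,r)=1}|I_j|/\phi(r)+O(E(x,r))$.

A point $t\in(0,x]$ belongs to $I_j$ precisely when $(t-ry)/q\le j<t/q$. The number of such $j$ that are coprime to $r$ is
$$
\sum_{d\mid r}\mu(d)\Big(\frac{ry}{qd}+O(1)\Big)=\frac{y\phi(r)}q+O(\tau(r)).
$$
Integrating over $t$ gives $\sum_{(j,r)=1}|I_j|=xy\phi(r)/q+O(x\tau(r))$. Hence \eqref{matrix} becomes
\begin{equation}\label{rows}
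\sum_{m\le y}\psi(x;q,rm)=\frac{xy}q+O\Big(\frac xqE(x,r)+\frac{x\tau(r)}{\phi(r)}\Big).
\end{equation}

Let $R$ be the largest multiple of $q$ not exceeding $x/y$. As $x/y\ge q$, we have $R\ge x/(2y)$. Multiply \eqref{rows} by $\chi(r)$ and sum over $r\le R$; those $r$ not coprime to $q$ have weight zero. The main term disappears, because $\sum_{r\le R}\chi(r)=0$. On the left, each $m\le y$ has $\chi(m)=1$, and in particular is coprime to $q$. Thus $\chi(r)=\chi(rm)$, and $rm$ runs exactly $R/q$ times through the residues modulo $q$, so that
$$
\sum_{r\le R}\chi(r)\psi(x;q,rm)=\frac Rq\,\psi(x,\chi).
$$
Using \eqref{elem}, we arrive at
$$
\frac{Ry}q\,\psi(x,\chi)\ll\frac xq\sum_{r\le R}E(x,r)+x\log^2x.
$$
The proposition follows since $Ry\ge x/2$.
\end{proof}

It is well known that the supremum over $t$ may be inserted in \eqref{eh}. For completeness we prove the form that we need.

\begin{lemma}[Maximal form]\label{maximal}
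Fix $0<\theta<\vartheta<1$. If \eqref{eh} holds for this $\vartheta$ with $A=3$, then $\sum_{r\le x^\theta}E(x,r)\ll x/\log x$.
\end{lemma}

\begin{proof}
If a prime $p$ divides both $a$ and $r$, then $\psi(t;r,a)$ counts only powers of $p$, so $|\Delta(t;r,a)|\le\log x$ for $t\le x$. If $(a,r)=1$, put $K:=\lceil\log^2x\rceil$, place $t$ between consecutive multiples of $x/K$, and use the monotonicity of $\psi(t;r,a)$. Together these give
$$
E(x,r)\le\log x+\frac{x}{K\phi(r)}+\sum_{k\le K}\max_{(a,r)=1}|\Delta(kx/K;r,a)|.
$$
For large $x$ we have $x^\theta<(x/K)^\vartheta$, so \eqref{eh} at each point $kx/K$ covers all $r\le x^\theta$. The sum over these $r$ is therefore
\[
\ll x^\theta\log x+\frac{x\log x}K+\frac{Kx}{\log^3x}\ll\frac x{\log x}.\qedhere
\]
\end{proof}

\section{Vinogradov from character sums over primes}\label{entire-sec}

Suppose that Theorem \ref{main} is false. Then there is a sequence of moduli $q\to\infty$, each with a non-principal character $\chi$, such that
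\begin{equation}\label{bad}
\chi(m)=1\qquad(m\le q^\kappa).
\end{equation}
Since $\chi(q)=0$, we must have $\kappa<1$. All limits below are taken along this sequence.

The hypothesis on $\kappa$ says that $2/(2+\kappa)<\vartheta$. Fix $\theta$ strictly between these two numbers, and put $y:=\lfloor q^\kappa\rfloor$ and $U:=q^{1+\kappa}$. If $U\le x\le qU$ and $q$ is large, then
$$
q\le x/y\le2x^{2/(2+\kappa)}\le x^\theta.
$$
Proposition \ref{count} and Lemma \ref{maximal} therefore give
\begin{equation}\label{cancel}
\psi(x,\chi)\ll\frac x{\log q}\qquad(U\le x\le qU).
\end{equation}

For $z\in\C$, write $s:=1+z/\log q$ and define
$$
F_q(z):=\frac1{\log q}\sum_{m\le q}\frac{\chi(m)}{m^s}.
$$
These functions are entire, and $|F_q(z)|\le e^{|z|}(1+1/\log q)$. By Montel's theorem we may pass to a subsequence along which $F_q\to F$ and $F_q'\to F'$, where $F$ is entire and $|F(z)|\le e^{|z|}$. The properties \eqref{bad} and \eqref{cancel} each tell us one thing about $F$.

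\begin{lemma}\label{decay}
We have $zF(z)\to1$ as $z\to+\infty$ along the real axis.
\end{lemma}

\begin{proof}
Fix $z>0$. By \eqref{bad} and comparison with an integral,
$$
|F_q(z)\log q-\zeta(s)|\le2\sum_{m>q^\kappa}\frac1{m^s}=\frac{2e^{-\kappa z}}z\log q+O(1).
$$
Also $\zeta(s)=z^{-1}\log q+O(1)$. Letting $q\to\infty$ gives $|zF(z)-1|\le2e^{-\kappa z}$.
\end{proof}

\begin{lemma}\label{nozeros}
The function $F$ has no zeros.
\end{lemma}

\begin{proof}
Fix $z\in\C$. For $1\le t\le q^3$, the function $t^{-s}$ is $O(1/t)$ and its derivative is $O(1/t^2)$. The sum of $\chi$ over any interval is at most $q$ in absolute value. Partial summation, using this fact and \eqref{cancel}, gives
\begin{equation}\label{tails}
\sum_{q<m\le V}\frac{\chi(m)}{m^s}\ll1,\qquad
\sum_{q<n\le V}\frac{\chi(n)\log n}{n^s}\ll\log q,\qquad
\sum_{U<d\le V}\frac{\chi(d)\Lambda(d)}{d^s}\ll1,
\end{equation}
uniformly for $V\le qU$. Now write $\log n=\sum_{dm=n}\Lambda(d)$ and separate $d\le U$ from $d>U$:
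$$
\sum_{n\le qU}\frac{\chi(n)\log n}{n^s}
=\sum_{d\le U}\frac{\chi(d)\Lambda(d)}{d^s}\sum_{m\le qU/d}\frac{\chi(m)}{m^s}
+\sum_{m<q}\frac{\chi(m)}{m^s}\sum_{U<d\le qU/m}\frac{\chi(d)\Lambda(d)}{d^s}.
$$
By \eqref{tails}, the left side is $-F_q'(z)\log^2q+O(\log q)$, the first inner sum is $F_q(z)\log q+O(1)$, and the second double sum is $O(\log q)$. Moreover $U\le q^2$, so \eqref{elem} gives
$$
\sum_{d\le U}\frac{\Lambda(d)}{|d^s|}\le2e^{2|z|}\log q+O(1).
$$
Dividing by $\log^2q$ and letting $q\to\infty$, we obtain
\begin{equation}\label{ode}
|F'(z)|\le2e^{2|z|}|F(z)|\qquad(z\in\C).
\end{equation}
By Lemma \ref{decay}, $F$ is not identically zero. A zero of $F$ would thus be a pole of $F'/F$, which \eqref{ode} rules out.
\end{proof}

By Lemma \ref{nozeros} and Hadamard's theorem, $F(z)=e^{az+b}$ for some $a,b\in\C$. As $z\to+\infty$, the quantity $|zF(z)|$ then tends to $0$ if $\operatorname{Re}a<0$, and to $\infty$ otherwise. This contradicts Lemma \ref{decay}, and so proves Theorems \ref{main} and \ref{tao-thm}. \qed

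\begin{remark}
In the notation of \cite[\S2]{tao}, $F$ is the Laplace transform $\mathcal La$, and \eqref{ode} takes the place of the equation $-(\mathcal La)'=\mathcal La\cdot\mathcal Lb$. Behind both arguments is the principle of \cite{rod,gs} that a large least nonresidue produces zeros of $L(s,\chi)$ within $O(1/\log q)$ of $s=1$.
\end{remark}

\begin{remark}
At the end of \cite[\S2]{tao}, Tao suggests that a quantitative version of his argument should convert a sufficiently high level of distribution into a bound for $n(p)$. Theorem \ref{main} is a result of this kind, with an explicit exponent that is smaller than Burgess's for $\vartheta\ge0.93$. (Tao notes that some unspecified improvement on Burgess's exponent already follows from $\vartheta>1-1/(4\sqrt e)$.) Because we pass to a subsequence, our proof does not say how large $q$ must be.
\end{remark}

\end{document}
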